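# Quaternionic symplectic periods: the discrete spectrum and the unitary dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a quaternion division algebra. Over a number field, we determine which representations in the discrete spectrum of $\mathrm{GL}_n(D)$ have a nonzero period over the isometry group of a given hermitian form. This proves Prasad's global conjecture and extends it to all hermitian forms, where a signature condition appears. Over a $p$-adic field, we classify the irreducible unitary representations of $\mathrm{GL}_n(D)$ distinguished by $\mathrm{Sp}_n(D)$.

## 1. Introduction

Let $F$ be the centre of $D$. Put $G_n=\mathrm{GL}_n(D)$, $g^*={}^t\bar g$ and $\nu=|\mathrm{Nrd}|$. Let $\mathcal H_n$ be the space of hermitian matrices and $X_n$ the set of invertible ones, with action $y\cdot g=g^*yg$. The stabilizer $H_x$ of $x\in X_n$ is an inner form of $\mathrm{Sp}_{2n}$. For the antidiagonal matrix $J$ it is $\mathrm{Sp}_n(D)$. The symbol $\times$ denotes normalized parabolic induction.

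### Previous results

Write $\mathrm{MW}(\sigma,d)$ for the discrete automorphic representation of $\mathrm{GL}_{md}(\mathbb A)$ attached to a cuspidal representation $\sigma$ of $\mathrm{GL}_m(\mathbb A)$. It has a symplectic period exactly when $d$ is even (Jacquet–Rallis [JR], Offen [O1]). Offen and Sayag [OS] classified the distinguished unitary representations of the split $p$-adic group.

For $G_n$, Verma [V1] proved local multiplicity one. He also proved that if a discrete automorphic representation has an $\mathrm{Sp}_n(D)$-period, then its Jacquet–Langlands transfer has a symplectic period. He recorded three conjectures of Prasad.

1. **Discrete series.** This conjecture was proved by Matringe, Sécherre, Stevens and Suzuki [MSSS] in odd residual characteristic, and completed by Matringe (see [V2, Theorem 3.2]).
2. **Unitary representations.** Sharma and Verma [SV] treated small ranks, ladder representations and a family of unitary examples. The conjecture is incorrect as stated. The strongest general result is Verma's classification of the distinguished *tempered* representations [V2].
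3. **The converse of Verma's global theorem.** To my knowledge this has remained open.

### New results

Let $F$ be a number field and $\Sigma$ the set of real places where $D$ ramifies. If $x\in X_n(F)$ has signature $(p,q)$ at $v\in\Sigma$, put $\operatorname{ind}_v(x)=\min(p,q)$.

Let $\sigma$ be a unitary cuspidal representation of $\mathrm{GL}_m(\mathbb A)$. For $v\in\Sigma$, the representation $\sigma_v$ is unitary and generic. It is therefore a product of $m_2$ essentially square-integrable representations of $\mathrm{GL}_2(\mathbb R)$ and of characters $|\cdot|^a$ and $\mathrm{sgn}|\cdot|^a$ with $|\Re a|<1/2$. Let $m_a^+$ and $m_a^-$ be the multiplicities of these characters. Define
$$\kappa(\sigma_v)=m_2+\sum_a\min(m_a^+,m_a^-)\le m/2 .$$

**Theorem A.** *Let $\Pi$ occur in the discrete spectrum of $G_n(\mathbb A)$, with $\mathrm{JL}(\Pi)=\mathrm{MW}(\sigma,d)$. Let $x\in X_n(F)$. The period*
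$$\mathcal P_x(\phi)=\int_{H_x(F)\backslash H_x(\mathbb A)}\phi(h)\,dh$$
*converges absolutely for smooth $\phi\in\Pi$. It is nonzero on $\Pi$ if and only if $d$ is even and*
$$\operatorname{ind}_v(x)\ge \tfrac d2\,\kappa(\sigma_v)\qquad\text{for all }v\in\Sigma.$$

Since $\operatorname{ind}_v(J)=\lfloor n/2\rfloor$ and $md=2n$, the inequality always holds for $x=J$.

**Corollary (Prasad's global conjecture).** *$\Pi$ has a nonzero $\mathrm{Sp}_n(D)$-period if and only if $\mathrm{JL}(\Pi)$ has a nonzero $\mathrm{Sp}_{2n}$-period.*

Now let $F$ be a finite extension of $\mathbb Q_p$, for any $p$. For a unitary cuspidal representation $\rho$ of some $G_r$, put $s=s(\rho)=1$ if $\mathrm{JL}(\rho)$ is cuspidal, and $s=2$ otherwise. Let $u(\rho,l,k)$ be the Langlands quotient of
$$\nu^{s(k-1)/2}\mathrm{St}_l(\rho)\times\nu^{s(k-3)/2}\mathrm{St}_l(\rho)\times\dots\times\nu^{s(1-k)/2}\mathrm{St}_l(\rho).$$
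Factors with $l=0$ are omitted from products.

**Theorem B.** *An irreducible unitary representation of $G_n$ is $\mathrm{Sp}_n(D)$-distinguished if and only if it is a product of twists, by real powers of $\nu$, of the following blocks, where $l,k\ge1$:*

- *(a) $u(\rho,l,2k)$, with $s(\rho)=1$;*
- *(b) $u(\rho,l-1,k)\times u(\rho,l,k)$, with $s(\rho)=2$;*
- *(c) $\nu^{1/2}u(\rho,l,k)\times\nu^{-1/2}u(\rho,l,k)$, with $s(\rho)=2$.*

This corrects and settles the unitary conjecture. The tempered theorem of [V2] is the case where only untwisted blocks (b) with $k=1$ occur.

### Methods

Section 3 compares the growth of periods of pseudo-Eisenstein series under the heat flow with the known residual spectrum. The orbit calculations follow [JR], [LR] and [O1]. The comparison shows that a cuspidal representation with non-cuspidal transfer has a period for *some* $x$. It is a global counterpart of the link between distinction and reducibility in [V1, §4].

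Sections 4 and 5 determine the possible signatures by counting poles of archimedean zeta integrals. The answer resembles the Witt index condition for unitary periods in [FLO]. Section 6 treats the residual spectrum.

Section 7 proves Theorem B. The idea of working with an extremal factor comes from [MOS], [Ch] and [V2].

## 2. Global preliminaries

In Sections 2–6, $F$ is a number field. After a twist, all central characters are trivial on the central subgroup $A=\mathbb R_{>0}$. We write $\det$ for the Moore determinant on $\mathcal H_n$, so that $\det(y\cdot g)=\mathrm{Nrd}(g)\det y$.

The orbits of $G_n(F)$ on $X_n(F)$ are classified by their signatures at $\Sigma$, and all signatures occur. The same holds for the orbits of $G_n(\mathbb A)$ on $X_n(\mathbb A)$ [Sc, Ch. 10].

### The discrete spectrum

We use the following results of Badulescu [Ba] and Badulescu–Renard [BR].

**(D1)** Multiplicity one and strong multiplicity one hold for $G_n$. The map $\mathrm{JL}$ is injective, and $\Pi_v=|\mathrm{LJ}|(\mathrm{JL}(\Pi)_v)$, where the local transfer $|\mathrm{LJ}|$ is the identity at split places. The image of $\mathrm{JL}$ consists of the discrete representations whose local characters do not vanish identically on the regular classes coming from $G_n$. It contains every $\mathrm{MW}(\sigma,d)$ with $d$ even.

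**(D2)** For a cuspidal representation $\pi$ of $G_r(\mathbb A)$, one has $\mathrm{JL}(\pi)=\mathrm{MW}(\sigma,e)$ with $e=e(\pi)\in\{1,2\}$. Every discrete representation is uniquely of the form $\mathrm{MW}(\pi,k)$. This is the unique discrete constituent of $\pi\nu^{\Lambda_1}\times\dots\times\pi\nu^{\Lambda_k}$, where
$$\Lambda=\tfrac e2(k-1,k-3,\dots,1-k).$$
Its cuspidal support is $\pi^{\otimes k}$ and its transfer is $\mathrm{MW}(\sigma,ek)$.

If $e(\pi)=1$, then $\pi_v$ is generic at split finite places. Hence every $\mathcal P_x$ vanishes on $\pi$, by [HR], as in [V1].

### Unramified formulas

Let $v$ be a finite place where $D$ splits, with ring of integers $\mathcal O$ and residue cardinality $q$. Then $G_n=\mathrm{GL}_{2n}(F_v)$, the space $\mathcal H_n$ becomes the space of alternating matrices, and $\det$ becomes the Pfaffian. Put $K_v=\mathrm{GL}_{2n}(\mathcal O)$. Invariant measures give volume one to the sets of integral points.

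For $a\in\mathbb C^n$, let $f_a$ be the normalized spherical vector of $\nu^{a_1}\times\dots\times\nu^{a_n}$, induced from $G_1^n$. The following are results of Hironaka and Sato [HS].

**(U1)** The $K_v$-invariant functions on $X_n$ with the same Hecke eigenvalues as $f_a$ are the multiples of a single function $\omega_a$ with $\omega_a(1)=1$.

**(U2)** The $K_v$-orbits are represented by $\varpi^\mu=\mathrm{diag}(\varpi^{\mu_i})$, with $\mu_1\ge\dots\ge\mu_n$. Their volumes and the values $\omega_a(\varpi^\mu)$ are given by Macdonald's formulas [Mac, Ch. V] for $\mathrm{GL}_n$ over a field of residue cardinality $q^2$, with Satake parameter $(q^{-a_i})$.

**(U3)** If $\Re(a_i-a_{i+1})\ge2$ for all $i$, then, with absolute convergence,
$$\int_{\mathrm{SL}_2^n\backslash \mathrm{Sp}_{2n}}f_a(hg)\,dh=c(a)\,\omega_a(1\cdot g),\qquad c(a)=\prod_{i<j}\frac{\zeta_v(a_i-a_j-1)}{\zeta_v(a_i-a_j+1)}.$$
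This is their integral of powers of the principal Pfaffians, written over the open orbit in the flag variety; see also [O1].

By (U2) and Tamagawa's formula [Mac, V.4], for large $\Re s$,
$$\int_{\mathcal H_n(\mathcal O)}\omega_a(y)|\det y|^{s+n-1}\,d^\times y=\prod_i\zeta_v(s+a_i).\tag{2.1}$$
Here the invariant measure $d^\times y$ is a multiple of $|\det y|^{1-2n}dy$.

Next let $n=mb$, and let $Q$ be the standard parabolic subgroup with Levi factor $G_m^b$. For $a\in\mathbb C^m$ and $z\in\mathbb C^b$, let $f_{a,z}$ be the right $K_v$-invariant function whose restriction to $Q$ is
$$\delta_Q^{1/2}\prod_i\nu(g_i)^{z_i}\omega_a(1\cdot g_i),$$
where the $g_i$ are the diagonal blocks. When all $\Re(z_i-z_{i+1})$ are large,
$$\int_{\mathrm{Sp}_{2m}^b\backslash\mathrm{Sp}_{2n}}f_{a,z}(h)\,dh=\prod_{i<j}\prod_{\alpha,\beta}\frac{\zeta_v(z_i-z_j+a_\alpha-a_\beta-1)}{\zeta_v(z_i-z_j+a_\alpha-a_\beta+1)}.\tag{2.2}$$

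Indeed, for $a$ in the range of (U3), integration in stages gives $c(a+z_1,\dots,a+z_b)/c(a)^b$, which is the right side. To pass to general $a$, we may assume $\sum a_i=0$. Put $\varrho=(m-1,m-3,\dots,1-m)$. Zonal spherical functions satisfy $|\omega_a|\le\omega_{\Re a}$, and they are convex and symmetric in real $a$. Hence $|\omega_a|\le\omega_{N\varrho}$ whenever $\Re a$ lies in the convex hull of the permutations of $N\varrho$. So (2.2) follows by analytic continuation in $a$.

If $a$ is the parameter of a unitary generic representation, we can take $N=1$. The product of the integrals (2.2) over almost all places then converges absolutely for $\Re(z_i-z_{i+1})>2m$.

## 3. Periods of pseudo-Eisenstein series

Write $G=G_n$ and $L^2=L^2(AG(F)\backslash G(\mathbb A))$.

**Lemma 3.1.** *The period $\mathcal P_x$ converges absolutely and is continuous on the Fréchet space of smooth vectors of $L^2$ of any fixed level.*

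*Proof.* Choose a basis adapted to a Witt decomposition of $x$, and let $j$ be the Witt index over $F$. A Siegel set for $H_x$ consists of elements $ac$, with $c$ in a compact set and
$$a=\mathrm{diag}(a_1,\dots,a_j,1,\dots,1,a_j^{-1},\dots,a_1^{-1}),\qquad a_1\ge\dots\ge a_j\ge1,\quad a_i\in A.$$
Let $\delta_G$ and $\delta_H$ be the moduli of the minimal parabolic subgroups of $G$ and $H_x$.

By reduction theory, the number of $\gamma\in G(F)$ with $a^{-1}\gamma a$ in a fixed compact set is $O(\delta_G(a))$. Sobolev's lemma therefore gives $|\phi(ac)|\le\|\phi\|\,\delta_G(a)^{1/2}$ for a continuous seminorm $\|\cdot\|$. Finally,
$$\delta_G(a)^{1/2}\delta_H(a)^{-1}=\prod_i\nu(a_i)^{-1},$$
which is integrable over this cone. ∎

Let $\pi$ be cuspidal on $G_r(\mathbb A)$, let $n=rk$, and let $P=MU$ be the standard parabolic subgroup with $M=G_r^k$. Let $\varphi_\lambda$ be a smooth flat section of $\pi\nu^{\lambda_1}\times\dots\times\pi\nu^{\lambda_k}$, where $\sum\lambda_i=0$. We view it as a function on $U(\mathbb A)M(F)\backslash G(\mathbb A)$.

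For an entire function $h(\lambda)$, rapidly decreasing on vertical tubes, put
$$F_h=\int_{\Re\lambda=\lambda_0}h(\lambda)\varphi_\lambda\,d\lambda,\qquad \theta_h(g)=\sum_{\gamma\in P(F)\backslash G(F)}F_h(\gamma g).$$
The sum of the absolute values is bounded, and $\theta_h$ and its derivatives are rapidly decreasing. These functions span a dense subspace of the part $L^2_\pi$ of $L^2$ with cuspidal support $\pi^{\otimes k}$ [MW, Ch. II].

Put $h_T(\lambda)=h(\lambda)\exp(T\lambda\cdot\lambda)$ for $T\ge0$. Let $\Lambda$ be as in (D2), and let $\mathrm{pr}$ be the orthogonal projection onto $\mathrm{MW}(\pi,k)$.

**Lemma 3.2.**

1. *As $T\to\infty$, $\exp(-T\Lambda\cdot\Lambda)\,\mathcal P_x(\theta_{h_T})$ tends to $\mathcal P_x(\mathrm{pr}\,\theta_h)$.*
2. *If $k=2$ and $h=(\lambda\cdot\lambda-\Lambda\cdot\Lambda)\exp(\lambda\cdot\lambda)$, then $\mathcal P_x(\theta_{h_T})$ is bounded.*

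*Proof.* A shifted and rescaled Casimir element $\Omega$ acts on $\varphi_\lambda$ by $\lambda\cdot\lambda$. By Langlands' spectral decomposition and (D2), $L^2_\pi$ is a finite sum of direct integrals of representations
$$\mathrm{MW}(\pi,k_1)\nu^{it_1}\times\dots\times\mathrm{MW}(\pi,k_j)\nu^{it_j},\qquad \textstyle\sum k_i=k.$$
On such a representation, $\Omega$ acts by the real number
$$\frac{e(\pi)^2}{12}\sum(k_i^3-k_i)-\sum k_it_i^2 .$$
For $j=1$ this equals $\Lambda\cdot\Lambda$. For $j>1$ it is smaller by at least a fixed positive amount. For $k=j=2$ it is at most $0$.

We have $\theta_{h_T}=\exp(T\Omega)\theta_h$, since both sides solve the same heat equation in $L^2$. The operator $\exp(T\Omega)$ commutes with the enveloping algebra, so its spectral bounds hold for every Sobolev seminorm. Lemma 3.1 now gives (1).

In (2), $\theta_h$ lies in the image of $\Omega-\Lambda\cdot\Lambda$. So $\mathrm{pr}\,\theta_h=0$, and $\exp(T\Omega)\theta_h$ stays bounded. ∎

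### Unfolding

We have an absolutely convergent expansion
$$\mathcal P_x(\theta_h)=\sum_{\eta\in P(F)\backslash G(F)/H_x(F)}O_y(h),\qquad O_y(h)=\int_{P_y(F)\backslash H_y(\mathbb A)}F_h(g\eta)\,dg,$$
where $y=x\cdot\eta^{-1}$ and a subscript $y$ denotes the stabilizer of $y$.

Call $y$ *monomial*, of type an involution $w\in S_k$, if its only nonzero $r\times r$ blocks are in the positions $(i,w(i))$, and these blocks equal $1$ when $w(i)\ne i$. For $w(i)=i$, call the diagonal block $x_i$.

If an orbit contains no monomial element, the unipotent radical of $P_y$ projects onto the unipotent radical of a proper parabolic subgroup of $M$ ([LR, §4], [O2, §3]). Then $O_y=0$ by cuspidality.

For monomial $y$ we have $P_y=M_yU_y$. The group $M_y$ is defined by $g_i\in H_{x_i}$ for fixed $i$, and $g_{w(i)}=(g_i^*)^{-1}$ otherwise. On $M_y$,
$$\delta_{P_y}=\delta_P^{1/2}\prod_{i<w(i)}\nu(g_i).$$
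To see this, note that the involution defining $H_y$ sends the block $(i,j)$ to the block $(w(j),w(i))$. The contributions to $\delta_{P_y}\delta_P^{-1/2}$ cancel, except for those of the blocks $(i,w(i))$. There the fixed vectors are the skew-hermitian matrices, with modulus $\nu(g_i)^{2r+1}$, compared with $\nu(g_i)^{2r}$ in $\delta_P^{1/2}$.

Fourier inversion on the split centre of $M_y$ now gives, up to a nonzero constant,
$$O_y(h)=\int_{P_y(\mathbb A)\backslash H_y(\mathbb A)}\int_{\mathcal L_w}h(\lambda)\int_{M_y(F)\backslash M_y(\mathbb A)^1}\varphi_\lambda(mg\eta)\,dm\,d\lambda\,dg.\tag{3.1}$$
The middle integral is over any vertical contour in
$$\mathcal L_w=\{\lambda:\lambda_i-\lambda_{w(i)}=1\text{ whenever }i<w(i)\}.$$
Two consequences follow.

- **(V1)** $O_y(h)=0$ if $h$ vanishes on $\mathcal L_w$.
- **(V2)** $O_y(h)=0$ if $\mathcal P_{x_i}$ vanishes on $\pi$ for some fixed point $i$ of $w$. This remains true for all right translates of $F_h$.

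Consider $k=2$ and $x_0=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Then $P_{x_0}$ is parabolic in $H_{x_0}$, and (3.1) reads
$$O_{x_0}(h)=h(\tfrac12,-\tfrac12)\,\mu_0(\varphi_{(1/2,-1/2)}).$$
Here $\mu_0$ is a continuous $H_{x_0}(\mathbb A)$-invariant functional on $\pi\nu^{1/2}\times\pi\nu^{-1/2}$.

This functional is nonzero. Its inner integral is the pairing $\int\phi(g)\phi'((g^*)^{-1})\,dg$ on $\pi\otimes\pi$. The involution $g\mapsto(g^*)^{-1}$ carries $\pi$ to $\bar\pi$, by the Gelfand–Kazhdan theorem at split places and (D1). So the pairing is nonzero, and a section with small support modulo $P$ gives $\mu_0\ne0$.

**Proposition 3.3.** *If $e(\pi)=2$, then $\mathcal P_x\neq0$ on $\pi$ for some $x\in X_r(F)$.*

*Proof.* Suppose not. Take $k=2$, so that $\Lambda\cdot\Lambda=2$, and take $h$ as in Lemma 3.2(2). By (V2), only the orbit of $x_0$ contributes to $\mathcal P_{x_0}(\theta_{h_T})$. Hence
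$$\mathcal P_{x_0}(\theta_{h_T})=-\tfrac32\exp\big(\tfrac{T+1}2\big)\,\mu_0(\varphi_{(1/2,-1/2)}).$$
For suitable $\varphi$ this is unbounded, contradicting Lemma 3.2(2). ∎

## 4. Counting poles at a real place

In this section $G=\mathrm{GL}_n(\mathbb H)$ and $K=\mathrm{Sp}(n)$. Let $X_{p,q}\subset\mathcal H_n$ be the orbit of matrices with exactly $p$ positive and $q$ negative eigenvalues.

Let $\tau$ be an irreducible Casselman–Wallach representation of $G$, and let $\ell:\tau\to C^\infty(X_n)$ be a continuous $G$-map. Define
$$Z_s(\ell;u,\Phi)=\int_{X_n}\ell(u)(y)\,\Phi(y)\,|\det y|^s\,dy,\qquad \Phi\in C_c^\infty(\mathcal H_n).$$

These integrals continue meromorphically. By moderate growth, $\ell(u)|\det|^s$ extends by zero to a $C^n$ function when $\Re s$ is large, independently of $u$. The invariant operator $\det(y)\det(\partial)$ comes from the centre $\mathfrak Z$ of the enveloping algebra [HU]. It therefore acts on these functions by a polynomial in $s$, which has degree $n$. This Bernstein identity, applied on each open orbit, gives the continuation. The Laurent coefficients are continuous in $(u,\Phi)$, and the order of each pole is bounded independently of $(u,\Phi)$.

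For an open set $V\subset\mathcal H_n$, let $o_{\ell,V}(s)\ge0$ be the largest order of pole at $s$, as $u\in\tau$ and $\Phi\in C_c^\infty(V)$ vary. For any function $o:\mathbb C\to\mathbb Z_{\ge0}$, put
$$\deg o=\sum_{c\in\mathbb C/\mathbb Z}\ \liminf_{j\to+\infty,\ j\in\mathbb Z}o(c-j).$$
Call $\tau$ *large* if its Gelfand–Kirillov dimension has the maximal value $2n(n-1)$.

**Proposition 4.1.** *Let $\tau$ be large, and let $\ell\neq0$ be supported on $X_{p,q}$, where $p+q=n$ and $p\ge1$. Put*
$$W=X_{p,q}\cup X_{p-1,q}\cup X_{p-1,q+1}.$$
*Then $\deg o_{\ell,W}\ge p$.*

*Proof.* Let $V\supset W$ be the open set of matrices with at least $q$ negative eigenvalues.

*Step 1: $o_{\ell,V}=o_{\ell,W}$.* Suppose the orders differ at some point. The leading Laurent coefficient on $V$ is then a nonzero continuous map from $\tau$ to distributions, equivariant up to a character. Its support lies in $\bigcup_{j\ge2}X_{p-j,q}$.

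Take the least $j$ such that $X_{p-j,q}$ meets the support. By continuity and homogeneity, the transversal order along this orbit is bounded. The top transversal symbol maps $\tau$ nontrivially to generalized sections of a homogeneous vector bundle of finite rank. These sections are smooth, because $\tau$ consists of smooth vectors.

Evaluate at a point $\mathrm{diag}(y',0)$ of the orbit. Its stabilizer is $(H_{y'}\times G_j)N$, where $N$ is the unipotent radical of a parabolic subgroup with Levi factor $G_{n-j}\times G_j$. The normal space is $\mathcal H_j$, on which $N$ acts trivially. Thus the Jacquet module $\tau_K/\mathfrak n\tau_K$ has a nonzero $\mathfrak g_j$-map to a finite-dimensional module.

Divide the Jacquet module by the action of the annihilator of that module, and take an irreducible quotient. We obtain $\tau_1\otimes\tau_2$ with $\dim\tau_2<\infty$. By Frobenius reciprocity, $\tau_K$ embeds in the corresponding induced representation. Its Gelfand–Kirillov dimension is therefore at most
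$$4j(n-j)+2(n-j)(n-j-1)=2n(n-1)-2j(j-1).$$
This contradicts largeness.

*Step 2: reduction to a $K$-invariant function.* Let $\mathcal E$ be the span of the products of polynomials on $\mathcal H_n$ with functions in $\ell(\tau_K)$. The zeta integrals of its elements have poles on $V$ bounded by $o_{\ell,V}$.

By the Stone–Weierstrass theorem on a $K$-orbit, some element of $\mathcal E$ has nonzero $K$-average. Moreover, $\mathcal E$ is a union of admissible $(\mathfrak g,K)$-modules. Hence it contains a nonzero $K$-invariant eigenfunction $f$ of $\mathfrak Z$.

*Step 3: $f$ is elementary.* Regard $f$ as a function of the eigenvalues $t\in\mathbb R_{>0}^p\times\mathbb R_{<0}^q$. Put $\Delta=\prod_{i<j}(t_i-t_j)$.

The radial parts of $\mathfrak Z$ are given by the same rational formulas on every orthant. On the positive orthant they give Harish-Chandra's system for $G/K$. So $f$ solves the hypergeometric system of type $A_{n-1}$, with root multiplicity $4$ and some spectral parameter $\xi\in\mathbb C^n$. We use two facts about this system ([HSc, Part I], [OP, §4]).

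- Near a point of $(\mathbb C^\times)^n$ with $\Delta\ne0$, the solutions form a space of dimension $n!$, with a basis depending holomorphically on $\xi$.
- Since the multiplicity is even, Opdam's shift operator gives a differential operator $\mathcal D$, with coefficients in $\mathbb C[t^{\pm1},\Delta^{-1}]$, such that the functions $\mathcal D(t^{w\xi})$, $w\in S_n$, form a basis of solutions for generic $\xi$.

There are therefore an integer $N\ge2$ and a finite set $B\subset\mathbb Z$ with the following property. For generic $\xi$, each operator
$$\prod_j\prod_{b\in B}(t_i\partial_i-\xi_j-b)$$
kills $\Delta^{2N}$ times every solution. By the first fact, this holds for all $\xi$. Thus $g=\Delta^{2N}f$ is a nonzero exponential polynomial in the variables $\log|t_i|$.

*Step 4: the count.* Let $\psi\in C_c^\infty((-1,1)^p\times(-3,-2)^q)$. By Glaeser's theorem on smooth symmetric functions, $\Delta^{2N-4}\sum_w\psi(wt)$ defines a $K$-invariant element of $C_c^\infty(V)$.

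The Weyl integration formula has density $\Delta^4$, and $g$ is invariant under $S_p\times S_q$. So the poles of
$$\int_{\mathbb R_{>0}^p\times\mathbb R_{<0}^q}g(t)\,\psi(t)\,|t_1\cdots t_n|^s\,dt$$
are bounded by $o_{\ell,V}$, for all $\psi$.

Integration by parts shows that the operators $t_i\partial_i$ preserve this property of $g$. They have a common eigenvector in the finite-dimensional module generated by $g$. We may therefore replace $g$ by a monomial $\prod|t_i|^{\beta_i}$. Taking $\psi$ to be a product of functions of one variable gives
$$o_{\ell,V}(s)\ge\#\{i\le p: s+\beta_i\in\mathbb Z_{<0}\}.$$
The right side has degree $p$. ∎

## 5. The cuspidal case

**Proposition 5.1.** *Let $\pi$ be cuspidal on $G_n(\mathbb A)$, with $\mathrm{JL}(\pi)=\mathrm{MW}(\sigma,2)$. Then $\mathcal P_x\ne0$ on $\pi$ if and only if $\operatorname{ind}_v(x)\ge\kappa(\sigma_v)$ for all $v\in\Sigma$.*

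*Proof.* If $n=1$, then $\pi=\sigma\circ\mathrm{Nrd}$ and the statement is clear. Let $n\ge2$.

Fix $x$ with $\mathcal P_x\neq0$, fix $v\in\Sigma$, and put $\kappa=\kappa(\sigma_v)$. By Proposition 3.3, and by changing one place at a time, it suffices to prove the following:

> The signature $(p,n-p)$ of $x$ at $v$ satisfies $\kappa\le p\le n-\kappa$. It can be replaced by any other signature in this range, keeping the signatures at the other places, without making the period vanish.

*A global zeta integral.* For $\phi\in\pi$, define a function on $X_n(\mathbb A)$ by
$$\ell_\phi(x'\cdot g)=\mathcal P_{x'}(\pi(g)\phi),$$
where $x'$ runs over representatives of the rational orbits. Choose the measures on the groups $H_{x'}(\mathbb A)$ compatibly with one product measure $d^\times y$ on $X_n(\mathbb A)$.

Let $\Phi$ be a Schwartz function on $\mathcal H_n(\mathbb A)$ and $\chi$ a unitary Hecke character. For large $\Re s$, put
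$$\begin{aligned}Z(s)&=\int_{X_n(\mathbb A)}\ell_\phi(y)\Phi(y)\chi(\det y)|\det y|^{s+2n-1}\,d^\times y\\&=\int_{G(F)\backslash G(\mathbb A)}\phi(g)\chi(\mathrm{Nrd}\,g)\nu(g)^{s+2n-1}\sum_{y\in X_n(F)}\Phi(y\cdot g)\,dg.\end{aligned}$$

This function is entire, by the argument of Godement and Jacquet. The part with $\nu(g)\ge1$ converges for all $s$. On each level set of $\nu$ we may add the singular $y\in\mathcal H_n(F)$ to the sum. Indeed, $y=0$ contributes a constant, and any other singular $y$ is fixed by the unipotent radical of the parabolic subgroup stabilizing its kernel. Grouping these terms by kernel and unfolding gives zero, by cuspidality.

For the part with $\nu(g)\le1$, apply Poisson summation:
$$\sum_{y\in\mathcal H_n(F)}\Phi(y\cdot g)=\nu(g)^{1-2n}\sum_{y\in\mathcal H_n(F)}\hat\Phi(y\cdot(g^*)^{-1}).$$
After removing the singular terms again, this part also converges for all $s$.

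*Localization at $v$.* Choose a pure tensor $u_0\otimes u^v\in\pi$ with nonzero $\mathcal P_x$. Choose a quadratic Hecke character $\chi_1$ with $\chi_{1,v}=\mathrm{sgn}$. Let $S$ be a finite set of places, containing the archimedean ones, outside which all the data are unramified. Put
$$\ell(u)(y)=\int_{X_n(F_{S\setminus v})}\ell_{u\otimes u^v}(y,y',1^S)\,\Psi(y')\,dy',\qquad u\in\pi_v.$$
Here $\Psi$ is a test function supported near $x$, inside its orbit. We choose it so that $\ell$ is nonzero on the orbit of $x$ at $v$.

Let $\ell_p$ be the part of $\ell$ supported on $X_{p,n-p}$. It now suffices to show that $\ell_p\ne0$ exactly when $\kappa\le p\le n-\kappa$.

*Upper bounds for poles.* For $\epsilon\in\{0,1\}$, put $\ell^\epsilon=\mathrm{sgn}(\det)^\epsilon\,\ell$. Let $o_\epsilon(s)$ be the order of the pole of $L(s+n,\sigma_v\otimes\mathrm{sgn}^\epsilon)$. We claim that, for each $c\in\mathbb C$ and all large integers $j$,
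$$o_{\ell^\epsilon,\mathcal H_n}(c-j)\le o_\epsilon(c-j).\tag{5.1}$$

Take $\chi=\chi_1^\epsilon\chi_2$, where $\chi_2$ is unramified at all finite places, trivial at $v$, and equal to $|\cdot|^{i\alpha_{v'}}$ at the other archimedean places $v'$. By Dirichlet's unit theorem, all $|\alpha_{v'}|$ can be made large. We can thus arrange that none of these $L(s,\sigma_{v'}\otimes\chi_{v'})$ has a pole on the line $\Im s=\Im c$.

Use the entire family of Schwartz functions
$$\Phi=\Phi_v\otimes\big(\Psi\,\chi(\det)^{-1}|\det|^{-s}\big)\otimes\bigotimes_{v'\notin S}1_{\mathcal H_n(\mathcal O_{v'})}.$$
By (U1) and (2.1), the product
$$Z_s(\ell^\epsilon;u,\Phi_v)\,L^S(s+n,\sigma\otimes\chi)$$
is entire. By the functional equation, the zeros of $L^S$ far to the left are exactly the poles of the archimedean factors. On our line, only $v$ contributes. This proves (5.1).

A square-integrable factor of $\sigma_v$ contributes a factor $\Gamma_{\mathbb C}$ to both local $L$-functions. The characters $|\cdot|^a$ and $\mathrm{sgn}|\cdot|^a$ have $L$-factors $\Gamma_{\mathbb R}(s+a)$ and $\Gamma_{\mathbb R}(s+a+1)$. Distinct values of $a$ are distinct modulo $\mathbb Z$. Therefore
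$$\deg\min(o_0,o_1)=\kappa,\qquad \deg\max(o_0,o_1)=n-\kappa.$$

*Conclusion.* The representation $\pi_v$ is large. Indeed, $G_j(F)$ is transitive on $D^j\setminus\{0\}$, so the Piatetski-Shapiro–Shalika expansion applies to cusp forms on $G_n$. It gives $\pi_v$ a nonzero Whittaker functional for a nondegenerate character of the unipotent radical of the minimal parabolic subgroup. This implies maximal Gelfand–Kirillov dimension [Mat].

Suppose $\ell_p\ne0$ and $p\ge1$. On the set $W$ of Proposition 4.1, we have $\ell_p=\frac12(\ell^0\pm\ell^1)$. That proposition and (5.1) give
$$p\le n-\kappa.$$
If also $\ell_{p-1}=0$, then $\ell_p=\ell^0=\pm\ell^1$ on $W$, and we get
$$p\le\kappa.$$

Now apply the same argument after the substitution $y\mapsto-y$. It shows that $\ell_p\neq0$ implies $p\ge\kappa$. It also shows that $\ell_p\neq0$ and $p<n-\kappa$ imply $\ell_{p+1}\ne0$. So the nonempty set $\{p:\ell_p\ne0\}$ is the whole interval $[\kappa,n-\kappa]$. ∎

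## 6. Proof of Theorem A

Convergence is Lemma 3.1. Write $\Pi=\mathrm{MW}(\pi,k)$ and $e=e(\pi)$, so that $d=ek$.

### Necessity

Suppose $\mathcal P_x\ne0$ on $\Pi$. Then $x$ is equivalent to a monomial $y$ all of whose diagonal blocks $x_i$ satisfy $\mathcal P_{x_i}\neq0$ on $\pi$.

Otherwise, (V2) would show that $\mathcal P_x$ kills every translate of every $\theta_h$. For $f\in C_c^\infty(G(\mathbb A))$, the composite of $\mathcal P_x$ with right convolution by $f$ is continuous on $L^2$. It would vanish on $L^2_\pi\supset\Pi$ for all $f$, a contradiction.

If $e=1$, the involution $w$ has no fixed point. So $d=k$ is even, and $\operatorname{ind}_v(x)=n/2\ge\frac d2\kappa(\sigma_v)$.

If $e=2$, then $d=2k$. If $w$ has $j$ transpositions, Proposition 5.1 gives
$$\operatorname{ind}_v(x)\ge jm+(k-2j)\kappa(\sigma_v)\ge k\,\kappa(\sigma_v).$$

### Sufficiency

Let $d=2b$, so that $n=mb$, and assume the inequalities. We first write $x=\mathrm{diag}(x_1,\dots,x_b)$, up to equivalence, with $x_i\in X_m(F)$. We also choose a representation $\mathcal I$ of $G_m(\mathbb A)$ with nonzero $H_{x_i}(\mathbb A)$-invariant functionals $\mu_i$.

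*Case $e=2$.* The inequalities let us choose the $x_i$ with $\operatorname{ind}_v(x_i)\ge\kappa(\sigma_v)$ for all $v\in\Sigma$. Put $\mathcal I=\pi$ and $\mu_i=\mathcal P_{x_i}$, which is nonzero by Proposition 5.1. Put $w_0=1$ and $\lambda(z)=z$.

*Case $e=1$.* Let $v\in\Sigma$. By (D1), the character of $\sigma_v$ is not supported on matrices with a real eigenvalue. So $\sigma_v$ has no $\mathrm{GL}_1$ factor, and $\kappa(\sigma_v)=m/2$. The inequalities then force $x$ to be hyperbolic. Take $x_i=x_0$, $\mathcal I=\pi\nu^{1/2}\times\pi\nu^{-1/2}$ and $\mu_i=\mu_0$. Put $w_0=(12)(34)\cdots$ and
$$\lambda(z)=(z_1+\tfrac12,z_1-\tfrac12,\dots,z_b+\tfrac12,z_b-\tfrac12).$$

In both cases, $z\mapsto\lambda(z)$ with $\sum z_i=0$ parametrizes $\mathcal L_{w_0}$. Also $\Lambda=\lambda(z^0)$ for $z^0=(b-1,b-3,\dots,1-b)$. Take
$$h(\lambda)=\exp(\lambda\cdot\lambda)\prod_{i<j,\ \Lambda_i-\Lambda_j\ne1}(\lambda_i-\lambda_j-1),$$
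so that $h(\Lambda)\ne0$.

By (V1) and (V2), only orbits of type $w_0$ contribute to $\mathcal P_x(\theta_{h_T})$. For $e=1$, this uses the fact that $w_0$ is the only involution without fixed points whose transpositions are all adjacent.

View $\varphi_{\lambda(z)}$ as a section of $\mathcal I\nu^{z_1}\times\dots\times\mathcal I\nu^{z_b}$, induced from $Q$. Put $\mu=\bigotimes\mu_i$. Choose $\varphi$ spherical outside a large finite set $S$, with $\mu(\varphi(1))=1$. Then multiply it by a bump function on $Q(F_S)\backslash G(F_S)$, supported near the identity in the open $H_x(F_S)$-orbit.

Now only the orbit of $x$ contributes. For $e=1$ it is the only orbit of type $w_0$. For $e=2$, any other orbit of that type differs from it at some place of $\Sigma$, and so misses the support.

By (3.1), (U1) and (2.2), we obtain, up to a nonzero constant,
$$\mathcal P_x(\theta_{h_T})=\int h_T(\lambda(z))\,J_S(z)\prod_{i<j}\frac{L^S(z_i-z_j-1,\sigma\times\tilde\sigma)}{L^S(z_i-z_j+1,\sigma\times\tilde\sigma)}\,dz.\tag{6.1}$$
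The contour is vertical, with $\Re(z_i-z_{i+1})>2m$, and
$$J_S(z)=\int_{\prod_iH_{x_i}(F_S)\backslash H_x(F_S)}\mu(\varphi_{\lambda(z)}(g))\,dg.$$
The absolute convergence noted after (2.2) justifies the exchange of integrals. The integrand of $J_S$ has compact support, so $J_S$ is entire and bounded on vertical tubes. If the bump function has small enough support, then $J_S(z^0)\ne0$.

Use the coordinates $\xi_i=z_i-z_{i+1}-2$, for $1\le i<b$. The function $L^S(s,\sigma\times\tilde\sigma)$ has a simple pole at $s=1$ and no other pole in $\Re s>1/2$. It grows at most exponentially in vertical strips [GS].

Let $\varepsilon>0$ be small, and consider the region $\Re\xi_i\ge-\varepsilon$. All the $L$-functions in (6.1), except the numerators with $j=i+1$, are absolutely convergent Euler products there. So the only singularities are simple poles along the hyperplanes $\xi_i=0$, and the iterated residue at $\xi=0$ is nonzero.

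Move each contour to $\Re\xi_i=-\varepsilon$. We have
$$\lambda(z)\cdot\lambda(z)-\Lambda\cdot\Lambda=\frac2e\Big(2\sum_i i(b-i)\xi_i+(z-z^0)\cdot(z-z^0)\Big).$$
In every resulting term except the full residue, each $\Re\xi_i$ is $0$ or $-\varepsilon$, and not all are $0$. The real part of the last expression is then at most $-\varepsilon'-|\Im z|^2$, for some $\varepsilon'>0$.

After multiplication by $\exp(-T\Lambda\cdot\Lambda)$, these terms tend to zero, while the full residue becomes a nonzero constant. Lemma 3.2(1) gives $\mathcal P_x(\mathrm{pr}\,\theta_h)\ne0$. ∎

## 7. Proof of Theorem B

Now $F$ is $p$-adic. All hermitian forms of a given rank are equivalent. Distinction is preserved by twists by powers of $\nu$. For irreducible representations it is also preserved by contragredients, since $g\mapsto(g^*)^{-1}$ realizes the contragredient (Raghuram; see [V1, §3]).

### Known results used

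**(L1)** ([Ta], [BHLS].) The irreducible unitary representations are the products of factors $\nu^\alpha u(\rho,l,k)$, with $\alpha$ real and $|\alpha|<s(\rho)/2$, whose multiset of factors is stable under $\alpha\mapsto-\alpha$.

**(L2)** ([V1, Theorem 1.2], [MSSS, §1.2].) For every $p$, a distinguished discrete series representation is cuspidal and has $s=2$.

**(L3)** ([O2], [SV]; see [V2, §2].) A product of distinguished representations of finite length is distinguished.

If a product $\pi_1\times\pi_2$ of finite length is distinguished, then for some $j\ge0$ there is a nonzero functional on the normalized Jacquet module
$$r_{j,n_1-j}(\pi_1)\otimes r_{n_2-j,j}(\pi_2)$$
with two properties. It is invariant under the symplectic groups of the two middle blocks. It transforms by $\nu(g)$ under $(g,(g^*)^{-1})$ in the outer blocks.

In particular, the two Jacquet modules have constituents $\nu\beta\otimes\alpha_1$ and $\alpha_2\otimes\beta$, with $\alpha_1$ and $\alpha_2$ distinguished. Conversely, such a functional with $j=\min(n_1,n_2)$, the closed orbit, makes $\pi_1\times\pi_2$ distinguished.

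**(L4)** ([KL]; see [LM] for inner forms and their multisegment classification.) Represent $\nu^\alpha u(\rho,l,k)$ by the rectangle of boxes $(i,j)$, with $1\le i\le l$ and $1\le j\le k$, ordered componentwise. The box $(i,j)$ stands for $\rho\nu^c$, where its *exponent* is
$$c=\alpha+s\big(\tfrac{l-k}2+j-i\big).$$
The rows (fixed $j$) are the Langlands segments. The columns (fixed $i$) are the Zelevinsky segments.

We identify a skew subdiagram with the ladder representation whose Langlands segments are its rows. A two-block Jacquet module of a diagram $R$ is the direct sum of the representations $Y\otimes(R\setminus Y)$, over the order ideals $Y$ of the appropriate size. In particular, the exponents that can occur first in a cuspidal Jacquet module are those of the minimal boxes. Those that can occur last are those of the maximal boxes.

The *top* and *bottom* of a diagram are its largest and smallest exponents. A rectangle is a quotient of $R^-\times C$, where $C$ is its first column and $R^-$ is the rest. An irreducible product of rectangles is a quotient of the product of all their columns, arranged by increasing top.

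### Sufficiency

Let $\delta$ be a discrete series representation of a split general linear group. Globalize $F$ and $D$, and realize $\delta$, up to twist, as a component of a cuspidal representation $\sigma$. By (D1) and Theorem A, the transfer under $|\mathrm{LJ}|$ of the local component of $\mathrm{MW}(\sigma,2k)$ is distinguished.

By [Ba, Proposition 3.7], this transfer is:

- $u(\rho,l,2k)$, if $s(\rho)=1$ and $\delta=\mathrm{JL}(\mathrm{St}_l(\rho))$;
- $u(\rho,1,k)$, if $s(\rho)=2$ and $\mathrm{JL}(\rho)=\mathrm{St}_2(\delta)$.

So blocks (a) are distinguished, and so are all columns with $s=2$.

When $s=2$, a Jacquet module of $u(\rho,l,k)$ has the summand $C\otimes\nu^{-1}u(\rho,l-1,k)$, where $C$ is its first column. The closed orbit in (L3) therefore shows that blocks (b) are distinguished. It shows directly that blocks (c) are distinguished. Products of blocks are distinguished by (L3).

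### Necessity

Let $\pi$ be unitary and distinguished. Group its factors according to the class $\rho\nu^{c+\mathbb Z}$ containing their cuspidal support. Between different classes, only $j=0$ is possible in (L3). So we may assume there is only one class.

We use the following observation repeatedly.

**(P)** *Let $C$ be a column whose top is at least every exponent of $\pi'$. If $\pi'\times C$ is distinguished, then so are $\pi'$ and $C$.*

Indeed, a nonempty $\beta$ in (L3) contains the top of $C$. Then $\nu\beta$ cannot occur in a Jacquet module of $\pi'$.

**The case $s=1$.** Write $\pi$ as a quotient of the product of its columns. By (P), every column is distinguished.

A distinguished irreducible representation in this class has cuspidal support of even size. To see this, write it as a quotient of $\rho'\times\pi'$ with $\rho'$ cuspidal. By (L2) and (L3), there is a distinguished $\alpha_2$ whose support has two fewer elements, and we conclude by induction.

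So all columns have even length, and every factor is a twisted block (a).

**The case $s=2$.** By (L1), after a twist $\pi$ is a product of rectangles
$$R(\alpha,l,k)=\nu^\alpha u(\rho,l,k),\qquad\alpha\in\{0,1\}.$$
Let $\mathcal C$ be the class of such products. By (L1) they are all irreducible, so the order of their factors is immaterial.

The exponents of $R(\alpha,l,k)$ all have the parity of $\alpha+l+k$. Their range is $[\alpha-(l+k-2),\,\alpha+(l+k-2)]$. We call $l$ the *width* and $k$ the *height*. The exponent of the last box $(l,k)$ is the *terminal exponent*. A rectangle is determined by its range and its terminal exponent.

**Lemma 7.1.** *Let $R=R(\alpha,l,k)$ have range $[c,d]$. Let $\pi'\in\mathcal C$ have all its exponents in $[c,d]$. If $R\times\pi'$ is distinguished, then $\pi'\cong u\times\pi''$, where $u=R(\alpha,l-1,k)$ and $\pi''\in\mathcal C$ is distinguished.*

*Proof.* *Step 1: the contributing orbit.* The functional of (L3) is nonzero on the part coming from some summand $Y\otimes(R\setminus Y)$ of the Jacquet module of $R$. Since $Y=\nu\beta$ does not contain the exponent $c$, it avoids the box $(l,1)$. It therefore avoids the whole last column.

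The distinguished representation $R\setminus Y$ is a quotient of the product of its rows. All its exponents have the same parity, so (L3) shows that each row is distinguished. By (L2), each row has length one. Thus $R\setminus Y$ is exactly the last column, and $Y=\nu u$.

Let $u$ be a representation of $G_j$. Define the right exact functor
$$\mathbb D(\tau)=(r_{*,j}(\tau)\otimes\tilde u)_{G_j}.$$
We have shown that $\mathbb D(\pi')$ is distinguished. If $l=1$, this proves the lemma. Let $l\ge2$. Then $u$ has range $[c+1,d-1]$. Call its terminal exponent $t$.

*Step 2: $u$ is a factor of $\pi'$.* Write $\pi'=R_1\times\dots\times R_N$. Put first the factors with terminal exponent different from $t$, and put last the $a\ge0$ copies of $u$.

By the geometric lemma, the Jacquet module of $\pi'$ is glued from pieces
$$(Y_1\times\dots\times Y_N)\otimes(B_1\times\dots\times B_N),\qquad B_i=R_i\setminus Y_i.$$
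A piece contributes to $\mathbb D(\pi')$ only if $B_1\times\dots\times B_N$ surjects onto $u$. Then $B_N\otimes\dots\otimes B_1$ occurs in a Jacquet module of $u$. So there are order ideals
$$u=U_0\supseteq U_1\supseteq\dots\supseteq U_N=\emptyset,\qquad U_{i-1}\setminus U_i\cong B_i.\tag{7.1}$$
Every maximal box of $U_{i-1}\setminus U_i$ has the terminal exponent of $R_i$.

Take the first $i$ with $B_i\ne\emptyset$. Then $R_i$ has terminal exponent $t$, and so do all later factors. Each maximal box of $U_i$ is maximal in a later piece of (7.1), so it has exponent $t$. It is not the last box of $u$. Hence $U_i$ meets neither the last row nor the last column of $u$.

It follows that $B_i$ contains the exponents $c+1$ and $d-1$. By parity, $R_i$ has range $[c+1,d-1]$, and so $R_i\cong u$.

Thus $a\ge1$. Writing $\pi'=\pi^\flat\times u^{\times a}$, we also see that $\mathbb D(\pi')$ is a quotient of $\pi^\flat\times\mathbb D(u^{\times a})$. It remains to prove that every constituent $\tau$ of $\mathbb D(u^{\times a})$ is $u^{\times(a-1)}$.

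*Step 3: the constituents.* Let $C_i=[b_i,t_i]$, for $1\le i<l$, be the columns of $u$, now numbered by increasing top. Then $u^{\times a}$ is a quotient of
$$\zeta_a=C_1^{\times a}\times\dots\times C_{l-1}^{\times a}.$$
Apply (7.1) to this product. The first nonempty piece has top $t_1$, so it lies in the column $C_1$ of $u$. It is the whole column. Otherwise a maximal box of exponent less than $t_1$ would remain, and no later factor could remove it. The same argument applies in turn to $C_2,C_3,\dots$. Hence $\tau$ is a constituent of $\zeta_{a-1}$.

So the Zelevinsky multisegment of $\tau$ arises from $(a-1)\sum C_i$ by union-intersection operations. Suppose at least one operation is used, and let $t_i$ be the largest top involved. The segments with larger top are unchanged, and there is a segment $[b,t_i]$ with $b<b_i$. Therefore
$$\tau\hookrightarrow C_{l-1}^{\times(a-1)}\times\dots\times C_{i+1}^{\times(a-1)}\times\rho\nu^b\times\cdots.$$
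All exponents to the left of $\rho\nu^b$ are at least $b+4$, so $\rho\nu^b$ can be moved to the front. Thus $b$ occurs first in a cuspidal Jacquet module of $\tau$, and hence of $u^{\times a}$.

But only $b_{l-1}$, the exponent of the minimal box of $u$, can occur first for $u^{\times a}$. Since $b<b_{l-1}$, this is a contradiction. So $\tau=u^{\times(a-1)}$, and $\pi''=\pi^\flat\times u^{\times(a-1)}$ is distinguished. ∎

For $\pi\in\mathcal C$ and $\epsilon\in\mathbb Z/2$, let $N_\epsilon(k,j)$ be the number of factors of parity $\epsilon$, height $k$ and width at least $j$. Consider the condition
$$N_\epsilon(k,j+1)\le N_{\epsilon+1}(k,j)\qquad\text{for all }j,k\ge1.\tag{$I_\epsilon$}$$

**Lemma 7.2.** *A distinguished $\pi\in\mathcal C$ satisfies $(I_0)$ and $(I_1)$.*

*Proof.* We use induction on $n$. Let $c$ be the least exponent of $\pi$, and let $\epsilon$ be its parity. Among the factors containing $c$, choose $R=R(\alpha,l,k)$ with the largest top $d$.

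Suppose another factor has range $[c',d']$ with $d'>d$. Then $c'>c$. Also $c'+d'\le c+d+2$, because the centres lie in $\{0,1\}$. So this factor has centre $1$, range $[c+1,d+1]$ and parity $\epsilon+1$.

Using (P), remove the first column of each such factor. This replaces $R(1,l',k')$ by $R(0,l'-1,k')$. We obtain a distinguished $\pi^\circ\in\mathcal C$ with all exponents in $[c,d]$.

By Lemma 7.1, $\pi^\circ=R\times u\times\pi''$ with $\pi''$ distinguished. Both conditions hold for $R\times u$, and they hold for $\pi''$ by induction. They are additive, so they hold for $\pi^\circ$.

If no column was removed, we are done. Otherwise, restoring the columns increases only the numbers $N_{\epsilon+1}$, so $\pi$ satisfies $(I_\epsilon)$. In this case the largest exponent $d+1$ of $\pi$ has parity $\epsilon+1$.

Apply the same argument to $\nu\tilde\pi$, with $\tilde\rho$ in place of $\rho$. This operation replaces each exponent $b$ by $1-b$ and preserves widths and heights. The condition obtained is $(I_{\epsilon+1})$ for $\pi$. ∎

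To finish the proof, fix a height $k$. List the widths of the factors of each parity in decreasing order, padding both lists with zeros. By Lemma 7.2, the $i$-th entries of the two lists differ by at most one. Pair the corresponding factors.

Two paired factors of equal width have different centres, so they form a twisted block (c). Two paired factors whose widths differ by one have the same centre, so they form a twisted block (b). A factor of width one paired with zero is a twisted block (b) with $l=1$. This proves Theorem B. ∎
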